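\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\Step}{\mathit{step}}
\newcommand{\Init}{\mathit{init}}
\newcommand{\Acc}{\mathit{acc}}

\title{Symmetric Synthesis, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetric synthesis asks for one finite-state process whose copies together
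satisfy a temporal specification. Ehlers and Finkbeiner proved that the problem
is EXPTIME-complete in the number of processes for rotation-symmetric
architectures, and that it is undecidable for a pipeline of two processes. We
give short proofs of both results. For rotation-symmetric architectures, the
processes run an ordinary controller from the viewpoint of a common leader. For
the pipeline, a specification consisting of two implications makes the process
iterate a Turing machine step on its own output. This argument needs neither the
undecidability of distributed synthesis, nor an intermediate architecture, nor a
compression of signals and formulas.
\end{abstract}

\section{Introduction}

A distributed system is \emph{symmetric} if all of its processes run the same
program from the same initial state. Only one component of such a system has to
be designed, but some tasks are out of its reach. Classical examples are electing
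a unique leader on a ring~\cite{Angluin} and solving the dining philosophers
problem deterministically~\cite{LR}.

Ehlers and Finkbeiner~\cite{EF} asked when the existence of a symmetric solution
can be decided from a specification in linear-time temporal logic (LTL). Their
question refines distributed synthesis~\cite{PR90,FS}, where the processes may
differ, and their answer has two parts. In \emph{rotation-symmetric}
architectures, where each process reads its own rotation of the whole input, the
problem is EXPTIME-complete in the number of processes. In the two-process
pipeline S0 it is undecidable, although ordinary distributed synthesis is
decidable there. Symmetry requirements have since been treated in synthesis from
hyperproperties~\cite{FHLST}, but we know of no other proofs of the two results.
This paper proves both at full strength, without using any lemma of~\cite{EF}.

For rotation-symmetric architectures we keep two ideas of~\cite{EF}: strengthen
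the specification, and consult an ordinary controller only on lexicographically
least rotations of the input. The original justification counts the symmetries of
a word by a greatest-common-divisor recursion, shows that they are evenly spaced,
and establishes finite memory by calculating with representatives of subtrees. We
replace all three steps by one object, the set of processes that have seen the
least input so far. Electing leaders by least view is familiar from anonymous
networks~\cite{YK}. Here it suffices that the leaders agree, that their set can be
updated letter by letter, and that one of them remains a leader forever. The lower
bound assigns one tape cell to each process, as in~\cite{EF}, but uses fixed tape
boundaries instead of moving and colliding ones.

The undecidability proof takes a different route. The proof in~\cite{EF} starts
from the internals of the construction of Pnueli and Rosner~\cite{PR90}. It
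transfers that construction to a pipeline with three wires per link, by an argument
about what a process can know of its position, and then compresses signals and
formulas onto one wire. Our observation is that the pipeline already has an
induction principle built in. Its streams are $x$, $f(x)$ and $f(f(x))$, so a
specification can say that if $f$ performs a computation step on $x$, then it also
performs one on $f(x)$.

Forcing a computation by comparing consecutive configurations goes back
to~\cite{PetR,PR90}. Schewe~\cite{Schewe} simplified that method for ordinary
distributed synthesis, and Berwanger and van den Bogaard~\cite{BB} described it
through iterated transductions. These arguments use incomparably informed players,
which S0 does not have. Lustig and Vardi~\cite{LV} simulate a Turing machine by a
pipeline of library components, but their pipeline grows with the computation.

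Section~\ref{sec:upper} proves the upper bound~\cite[Proposition~9]{EF},
Section~\ref{sec:lower} the lower bound~\cite[Lemma~10 and Corollary~11]{EF}, and
Section~\ref{sec:undec} the undecidability theorem~\cite[Theorem~14]{EF}.

\section{Preliminaries}

A \emph{computation tree} over finite input and output alphabets $I$ and $O$ is a
function $\tau:I^*\to O$. It is \emph{regular} if a finite Moore machine computes
it. Its \emph{trace} on the input $a_0a_1\ldots$ has the letter
$(a_i,\tau(a_0\ldots a_{i-1}))$ at position $i\ge0$. Thus an output depends only on
strictly earlier inputs. Letters are valuations of propositions, and a tree
\emph{satisfies} an LTL formula if all its traces do. We write $\X,\F,\G,\U$ for
next, eventually, globally and until.

Turing machines have one tape, with alphabet $\Gamma$ and blank $\Box$, and never
move left of its first cell. A transition moves the head by $-1$, $0$ or $+1$.
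Accepting and rejecting states are halting. In an \emph{alternating} machine, every
other state is existential or universal, and there are two transition functions
$\delta_0,\delta_1$. A configuration is \emph{$s$-accepting} if it is the root of a
finite accepting run tree throughout which the head is on the first $s$ cells.

Besides the time hierarchy theorem~\cite{HS}, our proofs use three standard facts.
None of them is needed in Section~\ref{sec:undec}.
\begin{itemize}
\item[(F1)] An LTL formula $\varphi$ translates, in exponential time, into a
nondeterministic B\"uchi automaton with $2^{O(|\varphi|)}$ states~\cite{VW}.
\item[(F2)] Given a nondeterministic B\"uchi automaton with $N$ states over
$\Sigma=I\times O$, one can decide whether some computation tree has no accepted
trace, and if so construct a regular such tree, in time
$2^{(N+\log|\Sigma|)^{O(1)}}$~\cite{Safra,PR89,KV}.
\item[(F3)] If $s(k)>k$, every language decidable in deterministic time
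$2^{O(s(k))}$ is accepted by an alternating machine that uses at most $s(k)$ cells
on inputs of length $k$ (\cite{CKS}, with tape compression).
\end{itemize}

\section{The Symmetric Synthesis Problem}

A \emph{process implementation} is a regular computation tree $f$. A specification
is \emph{symmetrically realizable} in an architecture if, for some $f$, it is
satisfied when every process runs $f$. The \emph{symmetric synthesis problem} is to
decide this and to construct such an $f$ if there is one. We need two kinds of
architecture from~\cite{EF}.

For a vector $a=(a_j)_{j\in\ZZ_n}$ and $k\in\ZZ_n$, let
$a^k=(a_{j+k})_{j\in\ZZ_n}$ be $a$ as seen from position $k$. Then
$(a^k)^\ell=a^{k+\ell}$. Words and traces are rotated letter by letter.

\begin{definition}[Rotation-symmetric architecture]
There are $n$ processes, indexed by $\ZZ_n$. The input propositions are
$\AP^I_L\times\ZZ_n$ and the output propositions are $\AP^O\times\ZZ_n$, so the
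global alphabets are $\cI=(2^{\AP^I_L})^{\ZZ_n}$ and $\cO=(2^{\AP^O})^{\ZZ_n}$.
After the input $t\in\cI^*$, process $j$ has the \emph{view} $t^j$. An
implementation $f:\cI^*\to2^{\AP^O}$ \emph{induces} the tree
$\tau(t)=(f(t^j))_{j\in\ZZ_n}$.\footnote{This is the wiring of Figure~1 and of the
symmetric product in~\cite{EF}. Definition~3 there rotates in the opposite
direction. Negating all global and local input indices converts one convention into
the other.}
\end{definition}

\begin{definition}[Architecture S0]
Two processes are connected by one-bit signals:
\[
\xrightarrow{\quad x\quad}\boxed{\;f\;}\xrightarrow{\quad y\quad}
\boxed{\;f\;}\xrightarrow{\quad z\quad}
\]
For $f:\{0,1\}^*\to\{0,1\}$ and a stream $x\in\{0,1\}^\omega$, let $\hat f(x)$ be
the stream whose bit at position $i$ is $f(x_0\ldots x_{i-1})$. The environment
chooses $x$, and then $y=\hat f(x)$ and $z=\hat f(y)$. Specifications may refer to
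all three signals.
\end{definition}

\section{Rotation-Symmetric Synthesis}\label{sec:upper}

We reduce symmetric synthesis to ordinary synthesis. Call a tree $\tau:\cI^*\to\cO$
\emph{symmetric} if $\tau(t^k)=\tau(t)^k$ for all $t$ and $k$. We begin with a
direct proof of the symmetry lemma of~\cite{EF}.

\begin{lemma}\label{lem:sym}
The trees induced by process implementations are exactly the regular symmetric
trees.
\end{lemma}

\begin{proof}
If $f$ induces $\tau$, then $n$ copies of a machine for $f$ compute $\tau$, and
$\tau(t^k)_j=f(t^{k+j})=\tau(t)_{j+k}$. Conversely, if $\tau$ is regular and
symmetric, then $f(t)=\tau(t)_0$ is regular and $f(t^j)=(\tau(t)^j)_0=\tau(t)_j$.
\end{proof}

\subsection{Strengthening the Specification}

Let $\varphi^k$ be the specification $\varphi$ with each proposition $(p,j)$
replaced by $(p,j+k)$. A trace $\pi$ satisfies $\varphi^k$ if and only if $\pi^k$
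satisfies $\varphi$. Let $\mathit{in}_k$ and $\mathit{out}_k$ be propositional
formulas saying that the current input, respectively output, is fixed by rotation
by $k$. Put
\[
\psi=\bigwedge_{k\in\ZZ_n}
\bigl(\varphi^k\wedge\neg(\mathit{in}_k\U\neg\mathit{out}_k)\bigr).
\]
This is the strengthening of~\cite{EF}, indexed by rotations instead of divisors of
$n$. A tree $\sigma$ satisfies $\psi$ exactly if it satisfies every $\varphi^k$ and
\begin{equation}\label{eq:fix}
t^k=t\quad\Longrightarrow\quad\sigma(t)^k=\sigma(t)
\qquad\text{for all }t\in\cI^*,\ k\in\ZZ_n.
\end{equation}

\begin{lemma}\label{lem:necessary}
A symmetric tree that satisfies $\varphi$ also satisfies $\psi$.
\end{lemma}

\begin{proof}
Its set of traces is closed under rotation, so it satisfies every $\varphi^k$.
Condition~\eqref{eq:fix} is a special case of symmetry.
\end{proof}

\subsection{Following a Leader}

Order $\cI$ linearly, and order words of equal length lexicographically. Process
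$\ell$ is a \emph{leader} of a finite or infinite input $t$ if $t^\ell$ is least
among the $n$ views of $t$. Every input has a leader, and a leader of $t$ is a
leader of every prefix of $t$.

\begin{lemma}[Leader lemma]\label{lem:leader}
If a regular tree $\sigma$ satisfies $\psi$, then
\[
\tau(t)=\sigma(t^\ell)^{-\ell},\qquad\text{where $\ell$ is any leader of $t$,}
\]
defines a regular symmetric tree that satisfies $\varphi$.
\end{lemma}

\begin{proof}
Two leaders $\ell,\ell'$ have the same view $u$, so $u^{\ell'-\ell}=u$. By
\eqref{eq:fix}, $\sigma(u)^{\ell'-\ell}=\sigma(u)$, that is,
$\sigma(u)^{-\ell}=\sigma(u)^{-\ell'}$. Hence $\tau$ is well defined. It is
symmetric because $\ell-k$ is a leader of $t^k$, which gives
$\tau(t^k)=\sigma(t^\ell)^{k-\ell}=\tau(t)^k$.

Let $\ell$ be a leader of an infinite input $\alpha$, and let $\pi$ be the trace of
$\sigma$ on $\alpha^\ell$. As $\ell$ leads every prefix, the trace of $\tau$ on
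$\alpha$ is $\pi^{-\ell}$. It satisfies $\varphi$ because $\pi$ satisfies
$\varphi^{-\ell}$.

To compute $\tau$, store the set $L$ of leaders, initially $\ZZ_n$, and run a
machine for $\sigma$ on their common view. On reading $a$, keep those $\ell\in L$
for which $a^\ell$ is least, and feed this least letter to the machine. In each
state, output the machine's output rotated by $-\ell$, for any $\ell\in L$.
\end{proof}

The number of states grows by a factor of at most $n^2$, as in~\cite{EF}: the set
$L$ is a coset of the subgroup $\{k\mid t^k=t\}$, and $\ZZ_n$ has at most $n$
subgroups.

\subsection{Assembling the Algorithm}

Let $m=|\varphi|+|\AP^I_L|+|\AP^O|$ be the size of the specification.

\begin{proposition}\label{prop:upper}
Symmetric synthesis for rotation-symmetric architectures can be solved in time
$2^{(n2^m)^{O(1)}}$. This is singly exponential in the number of processes and
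doubly exponential in the size of the specification.
\end{proposition}

\begin{proof}
The formula $\neg\psi$ is the disjunction of the $n$ formulas $\neg\varphi^k$ and
the $n$ formulas $\mathit{in}_k\U\neg\mathit{out}_k$. The former have B\"uchi
automata with $2^{O(m)}$ states by (F1), and the latter have automata with two
states. Apply (F2) to their union, which has $n2^{O(m)}$ states and at most
$2^{nm}$ letters.

If no tree satisfies $\psi$, then $\varphi$ is not symmetrically realizable, by
Lemmas~\ref{lem:sym} and~\ref{lem:necessary}. Otherwise we obtain a machine for a
tree $\sigma$ that satisfies $\psi$. Lemmas~\ref{lem:leader} and~\ref{lem:sym} turn
it into a process implementation, in time polynomial in its size and in $n$.
\end{proof}

\section{Rotation-Symmetric Synthesis -- Hardness}\label{sec:lower}

The case $n=1$ is ordinary LTL synthesis, which is
2EXPTIME-hard~\cite{Rosner}. To isolate the cost of the number of processes, we use
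a specification that does not depend on $n$.

\begin{lemma}\label{lem:hard}
From an alternating Turing machine $M$ and a word $w$, one can construct in
polynomial time an LTL formula $\varphi$, mentioning only the processes $-1,0,1$,
with the following property. For every $n\ge\max(|w|,1)$, the formula is
symmetrically realizable with $n$ processes if and only if $M$ does not accept $w$
within $n$ cells.
\end{lemma}

\begin{proof}
By adding $O(|w|)$ states that write $w$ and return to the first cell, we may
assume that $M$ starts on a blank tape. Let $Q$ be its state set and $q_0$ its
initial state.

Process $j$ has one designated input bit $x_j$. It outputs a bit $y_j$ and, in
binary, a cell $c_j\in\Delta=\{0,1\}\times\Gamma\times(Q\cup\{-\})$. A cell consists
of a mark, a tape symbol, and the state of the head if a head is present. The first
input determines the initial cells, through $e(1)=(1,\Box,q_0)$ and
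$e(0)=(0,\Box,-)$.

Marks never change. They cut the ring into \emph{segments}, each running from a
marked cell to just before the next one. Every segment carries its own copy of $M$.
(Without marks there are no heads, and nothing happens.) A head on cell $j$ uses
$\delta_{x_j}$ in an existential state, uses $\delta_{y_j}$ in a universal state,
and rests in a halting state. A head that would leave its segment is deleted. Under
these rules the next value of $c_j$ is a function $h(d_{j-1},d_j,d_{j+1})$ of the
triples $d_i=(c_i,x_i,y_i)$, and $h$ depends on neither $j$ nor $n$. Put
\[
\varphi=[\X c_0=e(x_0)]\ \wedge\ \X\G[\X c_0=h(d_{-1},d_0,d_1)]\ \wedge\
\X\G[c_0\text{ holds no accepting state}].
\]
Here $\X c_0$ is the next value of $c_0$, and each bracket is written out as a
distinction of $O(|\Delta|^3)$ cases. By Lemma~\ref{lem:necessary}, a symmetric tree
satisfies $\varphi$ exactly if \emph{all} cells follow the rules and none of them
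ever holds an accepting state.

Suppose that the initial configuration is $n$-accepting. The environment marks only
cell $0$ and makes the existential choices according to an accepting run tree. If
the cells follow the rules, an accepting state appears. So $\varphi$ is not
symmetrically realizable.

Suppose that the initial configuration is not $n$-accepting. Then it is not
$s$-accepting for any $s\le n$. Let all processes emit the same output at time $0$
and follow the rules afterwards. Set $y_j=1$ exactly if cell $j$ holds a universal
head and the $\delta_0$-successor of its segment's configuration is $s$-accepting,
where $s$ is the length of that segment. No segment ever reaches a configuration
that is $s$-accepting for its length $s$. Indeed, if a configuration is not
$s$-accepting, then neither successor is in the existential case, and the chosen
successor is not in the universal case. In particular, no accepting state appears.
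The resulting tree is regular, since only the vector of cells has to be stored. It
is symmetric, since all its rules commute with rotation. By Lemma~\ref{lem:sym},
$\varphi$ is symmetrically realizable.
\end{proof}

For a machine with space bound $s(k)\ge k$ and a word of length $k$, the choice
$n=s(k)$ gives the reduction of~\cite[Lemma~10]{EF}. The exponential cost in $n$
cannot be traded for any computable cost in the specification.

\begin{corollary}
Symmetric realizability for rotation-symmetric architectures is EXPTIME-hard, even
with $n$ in unary. It cannot be decided in time $g(m)\cdot2^{cn}$ for any computable
function $g$ and constant $c$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:hard} and (F3) with polynomial $s$,
because EXPTIME is closed under complement.

For the second, assume that such an algorithm exists, with $g$ nondecreasing and $c$
a positive integer. Choose a time-constructible $s$ with $s(k)>k$ and
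$2^{s(k)}\ge g(2^k)$. By (F3) and Lemma~\ref{lem:hard}, any language decidable in
time $2^{O(s(k))}$ reduces, up to complement, to instances with $n=s(k)$ and $m$
polynomial in $k$. As $m\le2^k$ for large $k$, every such language is decidable in
time $O(2^{(c+1)s(k)})$. This contradicts the time hierarchy theorem.
\end{proof}

\section{The General Case -- Undecidability}\label{sec:undec}

We now turn to S0. Let $M$ be a deterministic Turing machine with transition
function $\delta$, a non-halting initial state $q_0$ and a single accepting state
$q_+$. Let $w$ be an input word.

Write configurations as words $uqv\#$ with $u,v\in\Gamma^*$, starting from
$C_0=q_0w\#$. As usual~\cite{Post}, $M$ acts by rewriting. For each non-halting
state $q$ there is a rule $q\#\to q\Box\#$, and $\delta(q,a)=(q',b,d)$ contributes
\[
qa\to bq'\ \text{ if }d=+1,\qquad qa\to q'b\ \text{ if }d=0,\qquad
cqa\to q'cb\ \ (c\in\Gamma)\ \text{ if }d=-1.
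\]
Along the run $C_0,C_1,\ldots$, exactly one rule applies, at exactly one place,
until a halting state is reached. Then no rule applies.

Number the tape symbols, the states and $\#$ by distinct positive integers. Encode
symbol number $j$ by $10^j1$, as in the classical reduction to two
generators~\cite{Hall}, and let $\code{v}$ be the encoding of a word $v$. We
represent $C_i$ by the stream
\[
\xi_i=0^i\,\code{C_i}\,0^\omega .
\]
The factors of $\xi_i$ of the form $10^j1$ with $j\ge1$ are precisely the encoded
symbols of $C_i$. Hence, for nonempty $v$, the occurrences of $\code v$ in $\xi_i$
correspond exactly to the occurrences of $v$ in $C_i$.

For a signal $x$, let $x\sqsupseteq v$ be the conjunction of formulas $\X^px$ and
$\X^p\neg x$ which says that $\code v$ starts at the current position of $x$. Let
$\|v\|$ be the length of $\code v$. With $l\to r$ ranging over the rules, define
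\begin{align*}
\Init(x)&=(x\sqsupseteq C_0)\wedge\X^{\|C_0\|}\G\neg x,\\
\Acc(y)&=\F(y\sqsupseteq q_+),\\
\mathit{rule}(x,y)&=\bigvee_{l\to r}\Bigl((x\sqsupseteq l)\wedge\X(y\sqsupseteq r)
 \wedge\G\bigl(\X^{\|l\|}x\leftrightarrow\X^{\|r\|+1}y\bigr)\Bigr),\\
\Step(x,y)&=\neg y\wedge\F\G\neg y\wedge
 \bigl((x\leftrightarrow\X y)\U\mathit{rule}(x,y)\bigr).
\end{align*}
So $\Init(x)$ says that $x=\xi_0$. The formula $\Step(x,y)$ says that $y$ is
eventually $0$, and that $x=\alpha\code l\beta$ and $y=0\alpha\code r\beta$ for some
rule $l\to r$, finite word $\alpha$ and stream $\beta$. Consequently,
\begin{equation}\label{eq:step}
\Step(\xi_i,y)\quad\Longleftrightarrow\quad
C_i\text{ is not halting and }y=\xi_{i+1}.
\end{equation}
The specification, which is computable from $M$ and $w$, is
\[
\varphi_{M,w}=\bigl(\Init(x)\to\Step(x,y)\bigr)\ \wedge\
\bigl(\Step(x,y)\to(\Acc(y)\vee\Step(y,z))\bigr).
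\]

\begin{lemma}\label{lem:pipeline}
Suppose that $M$ halts on $w$. Then $\varphi_{M,w}$ is symmetrically realizable in
S0 if and only if $M$ accepts $w$.
\end{lemma}

\begin{proof}
Let $C_0,\ldots,C_T$ be the run, where $T\ge1$.

$\Rightarrow$: Suppose that $f$ realizes $\varphi_{M,w}$ and that $M$ rejects. We
show by induction that $\Step(\xi_i,\hat f(\xi_i))$ holds for all $i\le T$. For $i=0$
this is the first conjunct, on the input $\xi_0$. If it holds for some $i<T$, then
$\hat f(\xi_i)=\xi_{i+1}$ by~\eqref{eq:step}. Since $\Acc(\xi_{i+1})$ is false, the
second conjunct, on the input $\xi_i$, gives $\Step(\xi_{i+1},\hat f(\xi_{i+1}))$.
This completes the induction, and the case $i=T$ contradicts~\eqref{eq:step}.

$\Leftarrow$: Suppose that $M$ accepts. We use the run as a lookup table:
\[
f(u)=\begin{cases}
\text{the bit of $\xi_{i+1}$ at position $|u|$}&
  \text{if $u$ is a prefix of $\xi_i$ for some $i<T$},\\
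1&\text{otherwise.}
\end{cases}
\]
This is well defined. If $u$ is a prefix of both $\xi_i$ and $\xi_j$ with $i<j$, then
$|u|\le i$, so $\xi_{i+1}$ and $\xi_{j+1}$ both have $0$ at position $|u|$. It is
also regular. Choose $N$ such that $\xi_0,\ldots,\xi_T$ are $0$ from position $N$ on.
After $N$ input bits, $f$ either outputs $1$ forever, or outputs $0$ until it has
read another $1$ and outputs $1$ from then on.

If the input is $x=\xi_i$ with $i<T$, then $y=\xi_{i+1}$, so $\Step(x,y)$ holds.
Moreover, either $i+1=T$ and $\Acc(y)$ holds, or $z=\xi_{i+2}$ and $\Step(y,z)$
holds. Any other input $x$ falsifies $\Init(x)$ and has a prefix that it shares with
none of $\xi_0,\ldots,\xi_{T-1}$. Then $y$ is eventually $1$, so $\Step(x,y)$ is
false too. In both cases $\varphi_{M,w}$ holds.
\end{proof}

\begin{theorem}\label{thm:undec}
No algorithm decides whether an LTL specification is symmetrically realizable in S0.
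\end{theorem}

\begin{proof}
Otherwise there is a machine $D$ that, given the description $w$ of a machine $M$,
rejects if $\varphi_{M,w}$ is symmetrically realizable and accepts if it is not. Let
$w$ be the description of $D$. Then $D$ halts on $w$, and it accepts if and only if
$\varphi_{D,w}$ is not symmetrically realizable. This contradicts
Lemma~\ref{lem:pipeline}.
\end{proof}

\section{Conclusions}

Both results of Ehlers and Finkbeiner have short explanations. Identical processes
that see the whole input can agree on a viewpoint, up to rotations that do not
affect the output, and can therefore share an ordinary controller. Identical
processes in a pipeline apply one function twice, which lets a specification express
an induction step.

The proofs also show which assumptions are inessential. The leader lemma needs only
a finite group acting on the input and output letters, and no arithmetic in $\ZZ_n$.
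The direction $\Rightarrow$ of Lemma~\ref{lem:pipeline} does not use regularity, so
Theorem~\ref{thm:undec} remains true when processes may have infinitely many states.

\end{document}
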